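\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

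\begin{document}

\title{Real curves, Grunsky maps and unramified embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the linear series attached to Grunsky maps, a gluing construction and an extension of Klein's formula, we settle in every dimension the two conjectures of Huisman on unramified real curves in projective space. In even dimension, the only unramified curves are the rational normal curves and their twisted forms, as conjectured. In odd dimension, none of the conjectured restrictions holds: every real curve has an unramified embedding, and the homology classes of its real components can be prescribed.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a \textit{real curve}, that is, a compact connected Riemann surface with an antiholomorphic involution $\sigma$. The fixed points of $\sigma$ are the \textit{real points}. They form disjoint circles, which we call the \textit{branches} of $Y$. By a \textit{real embedding} we mean a holomorphic embedding $Y\to\PP^n(\CC)$ which takes $\sigma$ to complex conjugation and whose image lies in no hyperplane. The \textit{weight} of an effective divisor $Z=\sum_y Z(y)\,y$ on $Y$ is
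$$
\wt(Z):=\sum_{y\in Y}\max(Z(y)-1,0),
$$
where the sum includes the non-real points. Following Huisman \cite{HUI}, we say that a real embedding is \textit{unramified} if
$$
\wt(H\cdot Y)\leq n-1
$$
for every real hyperplane $H$. For $n=2$, this means that no real line is a flex tangent or a bitangent, even at a pair of conjugate points. Our aim is to determine which real curves have unramified embeddings.

If complex hyperplanes are allowed, Pl\"ucker's count of inflection points leaves only the rational normal curves. Over the reals there are other examples. Recall that a curve of genus $g$ is an \textit{$M$-curve} if it has $g+1$ branches, and that a branch is a \textit{pseudo-line} if it is homologically non-trivial in $\PP^n(\RR)$. Huisman showed that every $M$-curve has an unramified embedding in $\PP^n$ for every odd $n\geq3$, and he made the following conjectures in \cite{HUI} (see also \cite{KM}).
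\begin{enumerate}[(A)]
\item If $n\geq3$ is odd, then an unramified curve in $\PP^n$ with real points is an $M$-curve, and each of its branches is a pseudo-line.
\item If $n\geq4$ is even, then an unramified curve in $\PP^n$ is a rational normal curve or a twisted form of one. In other words, it has genus $0$ and degree $n$.
\end{enumerate}

Our first result is that Conjecture (B) is true.

\begin{reptheorem}{EvenTheorem}
Let $n\geq2$ be even. A real embedding $Y\to\PP^n$ is unramified if and only if it has genus $0$ and degree $n$. In every other case, some real hyperplane meets $Y$ with multiplicity at least $n+1$ at a real point, or with multiplicity at least $n/2+1$ at each of two conjugate points.
\end{reptheorem}

The case $n=2$ is contained in Klein's formula for real plane curves \cite{KLE}; see also \cite{HUIconic}. For $n\geq4$, Huisman proved both conjectures for non-special curves with many branches, few of which are homologically trivial \cite{HUIfew}. Kummer and Manevich \cite{KM} observed that (B) holds for generic curves of odd degree, by the parity of the number of inflection points. As far as we know, (B) was open for each even $n\geq4$. We deduce it from a version of Klein's formula which is valid in every even dimension (Theorem \ref{KleinFormula}).

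Conjecture (A) was used by Monnier \cite{MON} in the study of divisors supported on real points. Kummer and Manevich \cite{KM} disproved it by means of a family of curves in $\PP^3$. This leaves the question of what restrictions do hold, in $\PP^3$ and in higher odd dimensions. Our second result is that there are none on the abstract curve or on the homology classes of its branches.

\begin{reptheorem}{OddTheorem}
Let $n\geq3$ be odd, let $Y$ be any real curve and let $J$ be any set of branches of $Y$. Then $Y$ has unramified embeddings in $\PP^n$, of arbitrarily large degree, for which the pseudo-lines are exactly the branches in $J$.
\end{reptheorem}

Note that the complex structure of $Y$ is given in advance. We neither deform it nor assume that it is close to a degenerate one. Together, the two theorems show that for $n\geq 3$, a real curve has an unramified embedding in $\PP^n$ if and only if $n$ is odd or the genus is zero.

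The proof of Theorem \ref{OddTheorem} shares two ideas with the work of Fortier Bourque and Younsi \cite{FBY} on rational Ahlfors functions. They parametrize the proper maps of minimal degree from a planar domain to the disk by marking one point on each boundary curve, a description which goes back to Bieberbach and Grunsky \cite{BIE,GRU}. They also pass from one connectivity to the next by adding simple poles with small residues \cite[Section 9]{FBY}. For us, the point of the first idea is that each boundary curve captures a zero, and the point of the second is that each new pole captures the zero it creates. Captured zeros are distinct, which keeps the weight down. We cut an arbitrary real curve into planar pieces, place the pieces side by side in the double of a planar domain, and join them again with many simple poles. Theorem \ref{EvenTheorem} is proved independently of this construction. There the marked point moves over the whole curve, and a degree count produces the required hyperplane without locating it.

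Section 2 contains preliminaries on real linear series. In section 3 we build a model series on the double of a planar domain. The cutting is done in section 4 and the gluing in section 5, and Theorem \ref{OddTheorem} follows in section 6. In section 7 we find the zeros of a Wronskian which mixes derivatives with their conjugates. Section 8 contains the extension of Klein's formula and the proof of Theorem \ref{EvenTheorem}.

\section{Real linear series}

Let $(Y,\sigma)$ be a real curve of genus $g$. A \textit{real line bundle} is a holomorphic line bundle $L$ on $Y$ with an antiholomorphic, fiberwise antilinear involution covering $\sigma$. Its invariant holomorphic sections are called \textit{real}.

\begin{definition}
A \textit{real linear series of dimension $n$ and degree $d$} is a real vector space $V$ of dimension $n+1$ consisting of real sections of a real line bundle of degree $d$. It is \textit{unramified} if the zero divisor of every non-zero $s\in V$ has weight at most $n-1$.
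\end{definition}

The real linear forms on a real embedding make up such a series, and the two meanings of the word unramified agree.

For a meromorphic function $f$ on an open set $U\subset Y$, we write $f^*:=\overline{f\circ\sigma}$, which is meromorphic on $\sigma(U)$. If $D$ is a $\sigma$-invariant divisor, then the real sections of $\cO(D)$ form the space
$$
\cL(D):=\{f \text{ meromorphic on } Y : f^*=f \text{ and } (f)+D\geq0\},
$$
which is understood to contain $0$. The zero divisor of $f$ as a section is $(f)+D$. By the Riemann--Roch theorem, $\dim_\RR\cL(D)\geq\deg D-g+1$.

\begin{lemma}\label{Parity}
If $f\in\cL(D)$ is not zero, then the degrees of $(f)+D$ and $D$ on any branch have the same parity. Consequently, if a series $V\subset\cL(D)$ without base points defines an embedding, then the pseudo-lines are the branches on which $D$ has odd degree.
\end{lemma}

\begin{proof}
Along a branch, $f$ is real and changes sign exactly at its zeros and poles of odd order. The number of sign changes around a circle is even. For the second statement, a closed curve in $\PP^n(\RR)$ is homologically non-trivial if and only if its intersection number with a hyperplane is odd.
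\end{proof}

The next lemma lets us ignore singularities and base points during the construction.

\begin{lemma}\label{Perturb}
Let $n\geq3$ and $\deg D\geq2g+1$. If $\cL(D)$ contains an unramified series of dimension $n$, then it contains one which has no base points and defines a real embedding in $\PP^n$.
\end{lemma}

\begin{proof}
The weight of $(f)+D$ is $\deg D$ minus the number of points in its support. This number of points cannot decrease under a small perturbation of $f$. Hence the classes $[f]$ of weight at least $n$ form a compact subset of the projective space of $\cL(D)$, and the unramified series form an open subset of the real Grassmannian. This subset is non-empty, so it is Zariski dense in the Grassmannian of $(n+1)$-dimensional complex subspaces of $H^0(Y,\cO(D))$.

The divisor $D$ is very ample, and a smooth curve in a projective space of dimension at least $4$ projects isomorphically from a general point \cite[Section IV.3]{HAR}. The subspaces which have no base points and define an embedding therefore form a non-empty Zariski open set. This set meets the previous one.
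\end{proof}

\section{Grunsky maps}

Let $X$ be a domain in the Riemann sphere containing $\infty$ and bounded by disjoint circles $E_1,\dots,E_\rho$, where $\rho\geq1$. Its Schottky double $(Y_0,\sigma_0)$ is a real curve of genus $\rho-1$ with branches $E_1,\dots,E_\rho$. We write $\infty^*:=\sigma_0(\infty)$.

Given a point $\alpha_j\in E_j$ for each $j$, there is a unique proper map $\psi$ of degree $\rho$ from $X$ to the unit disk with $\psi(\infty)=0$ and $\psi(\alpha_j)=1$ for all $j$. This is the \textit{Grunsky map} for these points \cite[Theorem 6.1]{FBY}. The functions $1$ and $i(1+\psi)/(1-\psi)$ span a pencil in $\cL(\alpha_1+\dots+\alpha_\rho)$, each member of which has exactly one zero on each branch. We need the following higher-dimensional form of this pencil.

\begin{lemma}\label{Model}
Let $n=2m+1$ with $m\geq0$, let $J\subset\{1,\dots,\rho\}$ and let $e:=\rho-|J|$. Choose $\alpha_j\in E_j$ for $j\in J$ and put
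$$
D_0:=\sum_{j\in J}\alpha_j+(m+e)(\infty+\infty^*).
$$
There is a subspace $V_0\subset\cL(D_0)$ of dimension $n+1$ such that for every non-zero $s\in V_0$, the support of $(s)+D_0$ contains at least $\deg D_0-(n-1)$ real points.
\end{lemma}

\begin{proof}
We have $\deg D_0=|J|+2e+2m$, so that
$$
\dim\cL(D_0)\geq\deg D_0-\rho+2=n+1+e.
$$
For $j\notin J$, every $s\in\cL(D_0)$ is continuous and real-valued on $E_j$. Impose the $e$ linear conditions
$$
\int_{E_j}s\,|dz|=0\qquad(j\notin J),
$$
and let $V_0$ be any $(n+1)$-dimensional space of solutions.

Let $s\in V_0$ be non-zero. If $j\notin J$, then $s$ takes both signs on $E_j$ and so vanishes at two distinct points of $E_j$. If $j\in J$, then $(s)+D_0$ has a point on $E_j$ by Lemma \ref{Parity}. This gives $|J|+2e=\deg D_0-(n-1)$ real points.
\end{proof}

In particular, $V_0$ is unramified. When $J=\{1,\dots,\rho\}$, this is Huisman's construction for $M$-curves.

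\begin{example}
Take $\rho=1$ and $J=\emptyset$, with the unit circle as boundary. Then $V_0$ is spanned by $\cos k\theta$ and $\sin k\theta$ for $1\leq k\leq m+1$. For $m\geq1$, it embeds $\PP^1$ in $\PP^n$ as an unramified curve of degree $n+1$ whose branch is not a pseudo-line.
\end{example}

\section{Planar pieces}

In sections 4, 5 and 6 we fix an odd integer $n\geq 3$, a real curve $Y$ of genus $g$ with branches $O_1,\dots,O_r$, and a set $J\subset\{1,\dots,r\}$. If $r\geq1$, we apply Lemma \ref{Model} with $\rho=r$ and this set $J$. If $r=0$, we apply it with $\rho=1$ and the set $\{1\}$. This fixes $Y_0$, $D_0$ and $V_0$.

Given a finite family $\cC$ of disjoint Jordan curves in $Y$, we call the components of the complement of their union \textit{pieces}.

\begin{lemma}\label{Pieces}
There is a non-empty, finite, $\sigma$-invariant family $\cC$ of disjoint analytic Jordan curves without real points, and for each piece $P$ an injective holomorphic map $\phi_P$ from a neighborhood of $\overline P$ into $Y_0\setminus\{\infty,\infty^*\}$, such that:
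\begin{enumerate}[(i)]
\item the two sides of each curve in $\cC$ lie in different pieces;
\item the images of the maps $\phi_P$ are pairwise disjoint;
\item $\phi_{\sigma(P)}=\sigma_0\circ\phi_P\circ\sigma$ for every $P$;
\item if $P_j$ is the piece containing $O_j$, then $\phi_{P_j}(O_j)=E_j$;
\item no $\phi_P$ sends a non-real point to a real point.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a closed disk $\Omega\subset X\setminus\{\infty\}$. For each $j\leq r$, choose an analytic diffeomorphism $O_j\to E_j$. It extends to a biholomorphism between invariant annular neighborhoods, and the extension commutes with the involutions by the identity theorem. Take these neighborhoods so thin that they are pairwise disjoint, both in $Y$ and in $Y_0$, and that those in $Y_0$ avoid $\infty$, $\infty^*$, $\Omega$ and $\sigma_0(\Omega)$. Let $P_j$ be a smaller invariant open annulus around $O_j$ with analytic boundary, and let $\phi_{P_j}$ be the extension.

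The involution acts freely on $Y\setminus\bigcup_jP_j$ and reverses orientation. The quotient $S$ is thus a compact surface, and the quotient map is its orientation cover. By the classification of surfaces, there are finitely many disjoint simple closed curves in the interior of $S$ whose complementary components are orientable of genus zero. Replace each two-sided curve by two parallel copies, and perturb all the curves to make them analytic. Let $\cC$ consist of their lifts and of the boundary curves of the annuli $P_j$. This family is non-empty, because $S$ is non-orientable when $r=0$.

Each complementary component in $S$ is orientable, so it lifts to two distinct pieces exchanged by $\sigma$. A one-sided curve lifts to a single curve whose sides are exchanged by $\sigma$, and hence lie in distinct pieces. For the lifts of the two-sided curves, (i) holds because of the annuli between the parallel copies. It is clear for the boundary curves of $P_j$.

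Let $P$ be a piece other than the $P_j$. By (i), $\overline P$ is a compact bordered surface of genus zero, so it has a non-compact planar neighborhood. By Koebe's theorem, a non-compact planar Riemann surface is conformally equivalent to a domain in $\CC$ \cite[Chapter III]{AS}. A smaller neighborhood of $\overline P$ therefore embeds conformally in any given disk. Choose one piece from each pair $\{P,\sigma(P)\}$, embed neighborhoods of their closures in disjoint subdisks of $\Omega$, and define the remaining maps by (iii).
\end{proof}

We also need coordinates along the curves. An analytic parametrization of $C\in\cC$ by the unit circle extends to a conformal map. This gives a coordinate $\zeta_C$ from a neighborhood $A_C$ of $C$ onto $\{R^{-2}<|\zeta|<R^2\}$, taking $C$ to the unit circle.

If $\sigma(C)\neq C$, we arrange that $\zeta_{\sigma(C)}=\zeta_C^*$. If $\sigma(C)=C$, we lift a parametrization of $C/\sigma$, so that $\zeta_C\circ\sigma=-\zeta_C$ on $C$. In that case $\zeta_C^*=-1/\zeta_C$ on $A_C$, by the identity theorem.

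Let $P_-(C)$ and $P_+(C)$ be the pieces on the sides $|\zeta_C|<1$ and $|\zeta_C|>1$. We take $R>1$ so close to $1$ that the closures of the annuli $A_C$ are disjoint, contain no real point, and lie in the domains of both $\phi_{P_-(C)}$ and $\phi_{P_+(C)}$. For $s\in V_0$, the functions
$$
s_\pm:=s\circ\phi_{P_\pm(C)}
$$
are then holomorphic on $A_C$, by Lemma \ref{Pieces}(v).

\section{Gluing}

We now join the functions $s\circ\phi_P$ into one meromorphic function on $Y$. The transition across a curve is made with $1/(1+\zeta^N)$, a classical substitute for a step function in rational approximation.

If $r\geq1$, let $B:=\sum_{j\in J}\phi_{P_j}^{-1}(\alpha_j)$, and if $r=0$, let $B:=0$. Let $Q$ be a $\sigma$-invariant sum of at least $2g-1$ distinct non-real points lying outside the closures of the annuli $A_C$. For an even integer $N\geq2$, let $\Pi_N$ be the sum, over all $C\in\cC$, of the $N$ points of $C$ where $\zeta_C^N=-1$. The divisor
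$$
D_N:=B+Q+\Pi_N
$$
is $\sigma$-invariant, and its degree tends to infinity with $N$.

\begin{lemma}\label{Gluing}
There are linear maps $T_N:V_0\to\cL(D_N)$ with the following property. If $s_N\to s$ in $V_0$ along a sequence of even integers $N\to\infty$, then:
\begin{enumerate}[(i)]
\item on each piece $P$, the functions $T_Ns_N$ converge locally uniformly to $s\circ\phi_P$ as sections of $\cO(B+Q)$;
\item on each annulus $A_C$, we have
$$
(1+\zeta_C^N)\,T_Ns_N=p_N+\zeta_C^Nq_N,
$$
where $p_N$ and $q_N$ are holomorphic and converge locally uniformly to $s_-$ and $s_+$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y$ by the two invariant open sets
$$
W_0:=Y\setminus\bigcup_{C\in\cC}\{R^{-1}\leq|\zeta_C|\leq R\}\qquad\text{and}\qquad W_1:=\bigcup_{C\in\cC}A_C.
$$
Fix $s$ in a basis of $V_0$. Define $u$ on $W_0$ and $v_N$ on $W_1$ by
$$
u:=s\circ\phi_P\quad\text{on }P\cap W_0,\qquad v_N:=\frac{s_-+\zeta_C^Ns_+}{1+\zeta_C^N}\quad\text{on }A_C.
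$$
Then $u$ is a section of $\cO(B)$ and $v_N$ is a section of $\cO(\Pi_N)$. Lemma \ref{Pieces}(iii) gives $u^*=u$. It also gives $v_N^*=v_N$. This is immediate when $\sigma(C)\neq C$, and when $\sigma(C)=C$ it follows from $s_\pm^*=s_\mp$ and $(\zeta_C^N)^*=\zeta_C^{-N}$. On $W_0\cap W_1$, the difference $v_N-u$ is holomorphic and tends to zero locally uniformly.

Since $\deg Q\geq2g-1$, we have $H^1(Y,\cO(Q))=0$. By the Mayer--Vietoris sequence, the map
$$
H^0(W_0,\cO(Q))\oplus H^0(W_1,\cO)\to H^0(W_0\cap W_1,\cO),\qquad(a,b)\mapsto a-b
$$
is surjective. It is a continuous linear map between Fr\'echet spaces, so it is open, and every sequence tending to zero lifts to a sequence tending to zero. Thus
$$
v_N-u=a_N-b_N,\qquad a_N\to0,\quad b_N\to0.
$$
Replacing $a_N$ by $(a_N+a_N^*)/2$, and similarly for $b_N$, we may assume that $a_N^*=a_N$ and $b_N^*=b_N$. The functions $u+a_N$ on $W_0$ and $v_N+b_N$ on $W_1$ agree on the overlap. They define an element $T_Ns$ of $\cL(D_N)$.

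Extend $T_N$, $a_N$ and $b_N$ to $V_0$ by linearity. As $V_0$ has finite dimension, the corrections $a_N$ and $b_N$ attached to a bounded sequence $s_N$ still tend to zero. Property (i) follows, because $v_N$ converges locally uniformly to $s_-$ where $|\zeta_C|<1$ and to $s_+$ where $|\zeta_C|>1$. Property (ii) holds with $p_N:=(s_N)_-+b_N$ and $q_N:=(s_N)_++b_N$.
\end{proof}

\section{Odd dimension}

The functions $T_Ns$ have a large number of zeros along the curves in $\cC$. We show that every multiple zero can be charged to a zero of $s$ on $Y_0$. Along the curves, this is done with a Wronskian, as in the classical bounds on multiple zeros of exponential polynomials.

\begin{lemma}\label{Weight}
If the even integer $N$ is large enough, then for every non-zero $s\in V_0$ we have $T_Ns\neq0$ and
$$
\wt\big((T_Ns)+D_N\big)\leq n-1.
$$
\end{lemma}

\begin{proof}
Suppose not. Then the conclusion fails for some unit vectors $s_N$ along a sequence $N\to\infty$, and we may assume that $s_N\to s\neq0$. By Lemma \ref{Gluing}(i), $T_Ns_N\neq0$ for large $N$. Put
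$$
Z:=(s)+D_0\qquad\text{and}\qquad Z_N:=(T_Ns_N)+D_N.
$$
For $y\in Y$, let
$$
\mu(y):=\sum_{P\,:\,y\in\overline P}Z(\phi_P(y)).
$$
Let $\nu(y):=\mu(y)$ if $y$ is not real and $\nu(y):=\max(\mu(y)-1,0)$ if $y$ is real.

The maps $\phi_P$ are injective with disjoint images, so each point of $Y_0$ contributes to at most one term of at most one $\mu(y)$. If $r\geq1$, then each real point of $Z$ is the image of a real point of $Y$, where we have subtracted $1$. If $r=0$, then the real points of $Z$ do not contribute at all. In both cases, Lemma \ref{Model} gives
\begin{equation}\label{Budget}
\sum_{y\in Y}\nu(y)\leq\deg Z-\big(\deg D_0-(n-1)\big)=n-1.
\end{equation}

We claim that every $y\in Y$ has a neighborhood in which $Z_N$ has weight at most $\nu(y)$ for all large $N$.

Suppose first that $y$ lies in a piece $P$. Let $t$ be a local coordinate centered at $y$ and let $k\in\{0,1\}$ be the multiplicity of $y$ in $B+Q$. Near $y$, the divisor $Z_N$ is the zero divisor of the holomorphic function $t^kT_Ns_N$, and these functions converge uniformly to $t^k\,s\circ\phi_P$. The limit vanishes at $y$ to order $\mu(y)$ if $y\notin Q$, and to order $\mu(y)+1$ if $y\in Q$. By Hurwitz's theorem, this order is the degree of $Z_N$ in a fixed small disk around $y$, for large $N$. The weight of $Z_N$ in the disk is therefore at most $\max(\mu(y)-1,0)$ if $y\notin Q$, and at most $\mu(y)$ if $y\in Q$. Since $Q$ has no real points, the claim holds at $y$.

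Suppose now that $y$ lies on a curve $C\in\cC$. Then $\nu(y)=\mu(y)$ is the order of vanishing of $s_-s_+$ at $y$. Write $\zeta=\zeta_C$ and let primes denote derivatives with respect to $\zeta$. On $A_C$, the divisor $Z_N$ is the zero divisor of $h_N:=p_N+\zeta^Nq_N$. Consider
$$
w_N:=h_N\Big(q_N+\frac{\zeta}{N}q_N'\Big)-\frac{\zeta}{N}h_N'q_N
=p_Nq_N+\frac{\zeta}{N}\big(p_Nq_N'-p_N'q_N\big).
$$
The first expression shows that a zero of $h_N$ of order $\ell$ is a zero of $w_N$ of order at least $\ell-1$. The second shows that $w_N\to s_-s_+$ locally uniformly, and this limit is not identically zero. By Hurwitz's theorem, $w_N$ has exactly $\nu(y)$ zeros in a fixed small disk around $y$, for large $N$. This proves the claim.

Finitely many of these neighborhoods cover $Y$. Adding the local bounds and using \eqref{Budget}, we get $\wt(Z_N)\leq n-1$ for large $N$, a contradiction.
\end{proof}

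\begin{theorem}\label{OddTheorem}
Let $n\geq3$ be odd, let $Y$ be any real curve and let $J$ be any set of branches of $Y$. Then $Y$ has unramified embeddings in $\PP^n$, of arbitrarily large degree, for which the pseudo-lines are exactly the branches in $J$.
\end{theorem}

\begin{proof}
Let $N$ be even and so large that Lemma \ref{Weight} applies and $\deg D_N\geq2g+1$. Then $T_N(V_0)\subset\cL(D_N)$ is an unramified series of dimension $n$. By Lemma \ref{Perturb}, a series in $\cL(D_N)$ defines an unramified embedding of degree $\deg D_N$. The real part of $D_N$ is $B$, which has one point on each branch in $J$ and none on the others. Lemma \ref{Parity} then identifies the pseudo-lines.
\end{proof}

\begin{remark}
The proof gives no bound on the smallest possible degree, and the embeddings obtained for large $N$ are not linearly normal. We make no claim about which curves have linearly normal unramified embeddings in odd dimension.
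\end{remark}

\section{Mixed Wronskians}

From now on, $n=2m\geq2$ is even and $V$ is a real linear series of dimension $n$ and degree $d$ on a real curve $Y$ of genus $g$. Let $L$ be the underlying line bundle and let $K$ be the canonical bundle. Fix a basis $s_0,\dots,s_n$ of $V$. In a local coordinate $z$ and a local frame of $L$, this basis becomes a holomorphic column vector $f(z)\in\CC^{n+1}$. Besides the usual Wronskian $W:=\det(f,f',\dots,f^{(n)})$, we consider
$$
\Delta:=\det\Big(f,f',\dots,f^{(m)},\overline{f},\overline{f'},\dots,\overline{f^{(m-1)}}\Big).
$$

Under changes of coordinate and frame, $f\wedge f'\wedge\dots\wedge f^{(k)}$ transforms as a vector of sections of $M_k:=L^{k+1}\otimes K^{k(k+1)/2}$. Hence $\Delta$ is a smooth section of the complex line bundle $M_m\otimes\overline{M_{m-1}}$, whose degree is
\begin{equation}\label{Degree}
\deg M_m-\deg M_{m-1}=d+m(2g-2)=(d-n)+ng.
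\end{equation}
A different basis of $V$ multiplies $\Delta$ by a non-zero constant.

\begin{definition}
A real point $x$ is a \textit{flex} if $W(x)=0$, or equivalently if some non-zero $s\in V$ vanishes to order at least $n+1$ at $x$. The flex is \textit{ordinary} if $x$ is a simple zero of $W$.

A non-real point $x$ is a \textit{contact point} if some non-zero $s\in V$ vanishes to order at least $m+1$ at $x$. The contact point is \textit{ordinary} if the sections in $V$ which vanish to order at least $m$ at $x$ are the real multiples of a single section, of order exactly $m+1$.
\end{definition}

Let $x$ be a non-real point which is not a contact point. The real-linear map
$$
j_x:V\to\CC^{m+1},\qquad s\mapsto\big(s(x),s'(x),\dots,s^{(m)}(x)\big)
$$
is injective. Since $\dim_\RR V=2m+1$, its image is a real hyperplane. There is thus a non-trivial relation
\begin{equation}\label{Relation}
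\Re\sum_{j=0}^ka_js^{(j)}(x)=0\quad\text{for all }s\in V,\qquad a_k\neq0,\quad k\leq m,
\end{equation}
which is unique up to a real factor. We call $\delta(x):=m-k\geq0$ the \textit{defect} at $x$. It does not depend on the coordinate or the frame, because $k$ is the least integer for which the $k$-jets of the sections in $V$ fail to fill $\CC^{k+1}$. At real points and contact points we set $\delta(x):=0$.

The sign in the following lemma is the reason why Conjecture (B) is true. No genericity is assumed.

\begin{lemma}\label{Defect}
Let $x$ be a non-real point which is not a contact point. In a coordinate centered at $x$,
$$
\Delta(z)=c\,\overline z^{\,\delta(x)}(1+o(1))\qquad\text{as }z\to0,
$$
for some $c\neq0$. In particular, $\Delta(x)\neq0$ if $\delta(x)=0$, and otherwise $x$ is an isolated zero of index $-\delta(x)$.
\end{lemma}

\begin{proof}
We first transport the relation \eqref{Relation} from $0$ to a nearby point $z$. For $j\leq k$, Taylor's formula at $z$ gives
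$$
s^{(j)}(0)=\sum_{i=j}^m\frac{(-z)^{i-j}}{(i-j)!}\,s^{(i)}(z)+O(|z|^{m+1-j}),
$$
uniformly for $s$ in a bounded subset of $V$. Substituting in \eqref{Relation}, we find that the linear functional
$$
\varepsilon_z(s):=\Re\sum_{i=0}^mb_i(z)s^{(i)}(z),\qquad b_i(z):=\sum_{j=0}^{\min(i,k)}a_j\frac{(-z)^{i-j}}{(i-j)!},
$$
has norm $O(|z|^{m+1-k})$.

For small $z$, the map $j_z$ is injective and has a real-linear left inverse depending continuously on $z$. We can therefore also write
$$
\varepsilon_z(s)=\Re\sum_{i=0}^me_i(z)s^{(i)}(z),
$$
with continuous functions $e_i(z)=O(|z|^{m+1-k})$. Put $c_i:=b_i-e_i$. Then
\begin{equation}\label{Kernel}
\sum_{i=0}^mc_i\,f^{(i)}+\sum_{i=0}^m\overline{c_i}\,\overline{f^{(i)}}=0
\end{equation}
near $0$. Moreover, $c_k(0)=a_k\neq0$ and
$$
c_m(z)=a_k\frac{(-z)^{m-k}}{(m-k)!}+O(|z|^{m-k+1}).
$$

Now consider the $(2m+1)\times(2m+2)$ matrix with columns
$$
f,\dots,f^{(m)},\overline f,\dots,\overline{f^{(m)}}.
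$$
These columns span the same complex space as their real and imaginary parts, so the injectivity of $j_z$ means that the matrix has rank $2m+1$. Its kernel is then a line. This line is spanned by the vector of signed maximal minors, whose last entry is $\pm\Delta$. By \eqref{Kernel}, it is also spanned by $(c_0,\dots,c_m,\overline{c_0},\dots,\overline{c_m})$. Both vectors are continuous and non-zero near $0$. Hence $\Delta=\lambda\,\overline{c_m}$ for a continuous function $\lambda$ without zeros, and the lemma follows.
\end{proof}

\begin{lemma}\label{Contact}
An ordinary contact point is an isolated zero of $\Delta$ of index $+1$.
\end{lemma}

\begin{proof}
Center the coordinate at the point, and choose the basis of $V$ so that $s_0$ vanishes there to order $m+1$. In the row of $s_0$, the entry $s_0^{(m)}(z)$ is $cz+O(|z|^2)$ with $c\neq0$, and all other entries are $O(|z|^2)$.

By hypothesis, taking $(m-1)$-jets at $0$ is injective on the real span of $s_1,\dots,s_{2m}$. It is thus a real isomorphism onto $\CC^m$, which says that the cofactor of the entry $s_0^{(m)}$ does not vanish at $0$. Expanding along the row of $s_0$ gives $\Delta(z)=c'z+O(|z|^2)$ with $c'\neq0$.
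\end{proof}

Finally, $\Delta$ vanishes identically on the branches, and we must divide this vanishing out. Near a real point, we use a coordinate in which $\sigma(z)=\overline z$ and an invariant frame of $L$. By a partition of unity, there is a smooth function $\tau$ on $Y$ which is positive at non-real points and which, in each such coordinate, is $(\Im z)^2$ times a positive smooth function.

\begin{lemma}\label{RealPoints}
The section $\widetilde\Delta:=\Delta/\tau^{m(m+1)/2}$ extends continuously to $Y$. Its real zeros are the flexes, and an ordinary flex is an isolated zero of index $+1$.
\end{lemma}

\begin{proof}
Center a coordinate as above at a real point. The function
$$
G(x_0,\dots,x_n):=\frac{\det\big(f(x_0),\dots,f(x_n)\big)}{\prod_{i<j}(x_j-x_i)}
$$
extends to a symmetric holomorphic function near the origin of $\CC^{n+1}$. Letting the variables coalesce, we obtain non-zero constants $\kappa_0$ and $\kappa_1$ such that $G(z,\dots,z)=\kappa_0W(z)$ and
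$$
G(\underbrace{z,\dots,z}_{m+1},\underbrace{w,\dots,w}_{m})
=\kappa_1\frac{\det\big(f(z),\dots,f^{(m)}(z),f(w),\dots,f^{(m-1)}(w)\big)}{(w-z)^{m(m+1)}}.
$$
The sections are real, so $\overline{f^{(j)}(z)}=f^{(j)}(\overline z)$. Also, $m(m+1)$ is even and $(\overline z-z)^2=-4(\Im z)^2$. Taking $w=\overline z$, we see that $\widetilde\Delta(z)$ is
$$
G(z,\dots,z,\overline z,\dots,\overline z)
$$
times a continuous function without zeros. This gives the extension, and shows that it vanishes at a real point exactly when $W$ does.

At an ordinary flex, $W(0)=0$ and $W'(0)\neq0$. By symmetry, the linear part of $G$ is a multiple of $x_0+\dots+x_n$, and this multiple is not zero because $G(z,\dots,z)=\kappa_0W(z)$. Thus
$$
G(z,\dots,z,\overline z,\dots,\overline z)=c\big((m+1)z+m\overline z\big)+O(|z|^2)
$$
with $c\neq0$. The map $z\mapsto(m+1)z+m\overline z$ is an orientation-preserving real isomorphism, so the zero is isolated and has index $+1$.
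\end{proof}

\section{Klein's formula}

It remains to add up the indices.

\begin{theorem}\label{KleinFormula}
Let $V$ be a real linear series of even dimension $n\geq2$ and degree $d$ on a real curve of genus $g$. Suppose that all its flexes and contact points, if there are any, are ordinary. Then they are finite in number, $\delta$ has finite support, and
$$
\#\{\text{flexes}\}+\#\{\text{contact points}\}=(d-n)+ng+\sum_{x\in Y}\delta(x).
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{Defect}, \ref{Contact} and \ref{RealPoints}, the zeros of the continuous section $\widetilde\Delta$ are the flexes, the contact points and the points of positive defect. All of them are isolated, so there are finitely many. Those of the first two kinds have index $+1$, and those of the third kind have index $-\delta(x)$. The sum of the indices is the degree \eqref{Degree} of the bundle.
\end{proof}

\begin{remark}
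For a generic nodal plane curve, the contact points come in pairs on the real bitangents with non-real points of tangency, and the points of defect $1$ come in pairs over the isolated real nodes. Theorem \ref{KleinFormula} then reduces to Klein's relation \cite{KLE}; see \cite{VIR} for its form for arbitrary plane curves. For a smooth plane quartic, both sides are equal to $8$.
\end{remark}

\begin{theorem}\label{EvenTheorem}
Let $n\geq2$ be even. A real embedding $Y\to\PP^n$ is unramified if and only if it has genus $0$ and degree $n$. In every other case, some real hyperplane meets $Y$ with multiplicity at least $n+1$ at a real point, or with multiplicity at least $n/2+1$ at each of two conjugate points.
\end{theorem}

\begin{proof}
Let $V$ be the series of real linear forms. We have $d\geq n$, since a line bundle of degree $d\geq0$ has at most $d+1$ independent sections. If $d=n$, then every hyperplane section has weight at most $n-1$, and the embedding is unramified.

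Suppose that $V$ has no flex and no contact point. Then the hypothesis of Theorem \ref{KleinFormula} holds vacuously, and
$$
0=(d-n)+ng+\sum_{x\in Y}\delta(x).
$$
All three terms are non-negative, so $g=0$ and $d=n$.

In every other case there is therefore a flex or a contact point. A flex gives a real hyperplane with multiplicity at least $n+1$ at a real point. A contact point $x$ gives a real hyperplane with multiplicity at least $n/2+1$ at $x$, and hence also at $\sigma(x)$. Either way, the hyperplane section has weight at least $n$.
\end{proof}

\begin{corollary}
Let $n\geq3$. A real curve has an unramified embedding in $\PP^n$ if and only if $n$ is odd or the curve has genus zero.
\end{corollary}

\begin{proof}
For odd $n$, this is Theorem \ref{OddTheorem}. For even $n$, the condition is necessary by Theorem \ref{EvenTheorem}. It is sufficient because on a real curve of genus zero, with or without real points, the real line bundle $K^{-n/2}$ defines an embedding of degree $n$ in $\PP^n$.
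\end{proof}

\begin{remark}
The proof of Theorem \ref{EvenTheorem} does not use that $V$ defines an embedding. It applies to singular curves through their normalizations, and to the canonical series of any real curve of odd genus $g\geq3$. Such a curve thus has a real Weierstrass point, or a non-zero real holomorphic differential with a non-real zero of order at least $(g+1)/2$.
\end{remark}

\end{document}
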